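\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,booktabs,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Train}{\textsc{ReLU-Train}}
\newcommand{\problemdef}[3]{\begin{center}\begin{minipage}{0.95\textwidth}
\textsc{#1}\\[2pt]
\begin{tabular}{p{0.13\textwidth}p{0.8\textwidth}}
\textbf{Input:} & #2\\ \textbf{Question:} & #3
\end{tabular}\end{minipage}\end{center}}

\title{Training Two-Layer ReLU Networks:\\ Tight Bounds in Dimension and Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-layer ReLU network with $k$ hidden neurons can be trained on $n$ points in $\R^d$ in $n^{O(dk)}$ time, up to a polynomial factor. Froese and Hertrich [NeurIPS~'23] proved that the problem is NP-hard for $d=2$ and zero training error. We show that, under the Exponential Time Hypothesis, the exponent $dk$ is optimal up to a constant factor throughout the range $d\ge2$, $k\ge3$, again for zero error. The problem is W[1]-hard with respect to $k$ for $d=2$ and with respect to $d$ for $k=3$. The range cannot be enlarged, because exact fitting is fixed-parameter tractable for $d=1$ and for $k=2$. This answers the two questions on ReLU networks left open by Froese and Hertrich, and the remaining part of a question of Arora et al.\ [ICLR~'18]. We also prove that NP-hardness starts at $d=1$, and that one-dimensional training with the absolute loss is W[1]-hard with respect to~$k$.
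\end{abstract}

\section{Introduction}

Training a neural network means choosing its weights so that it reproduces given data as well as possible. This task is intractable even for one hidden layer of rectified linear units (ReLUs), and one would like to know which features of the architecture are responsible. For one hidden layer there are two candidates, the input dimension $d$ and the width $k$. We determine, up to a constant factor in the exponent, how the time needed for exact fitting depends on both.

With $[u]_+:=\max\{0,u\}$, a \emph{$k$-network} is a function
\[
\phi\colon\R^d\to\R,\qquad \phi(\mathbf x)=\sum_{j=1}^k a_j[\mathbf w_j\cdot\mathbf x+b_j]_+ ,
\]
where $\mathbf w_j\in\R^d$, $b_j\in\R$ and $a_j\in\{-1,1\}$. The summands are its \emph{neurons}. For a loss function $\mathcal L$, we consider the following problem, called \textsc{2L-ReLU-NN-Train}$(\mathcal L)$ in~\cite{FH23}.

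\problemdef{ReLU-Train}
{Rational data points $(\mathbf x_1,y_1),\dots,(\mathbf x_n,y_n)\in\R^d\times\R$, a width $k$, and a rational target error $\gamma\ge0$.}
{Does some $k$-network $\phi$ satisfy $\sum_{i=1}^n\mathcal L(\phi(\mathbf x_i),y_i)\le\gamma$?}

Let $L$ denote the bit-length of the input. For convex losses, the algorithm of Arora et al.~\cite{ABMM18} takes $n^{O(dk)}\poly(L)$ time (see also~\cite{BGR23}). They asked whether the dependence on the width can be improved when the dimension is fixed. Froese and Hertrich~\cite{FH23} proved NP-hardness for $d=2$ and $\gamma=0$. They also proved W[1]-hardness with respect to $d$, and a conditional lower bound of $n^{\Omega(d)}$, for $k=4$ and $\gamma=0$. To our knowledge, these are still the strongest results of their kind. Their paper ends with two questions.

\medskip\noindent
\textbf{Question 1}: For $d=2$, is the problem fixed-parameter tractable in $k$?

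\medskip\noindent
\textbf{Question 2}: For $\gamma=0$ and $k\in\{2,3\}$, is it fixed-parameter tractable in $d$?

\medskip
Behind both lies a more general issue. The known lower bounds are compatible with a running time of $f(d,k)\,n^{O(d)}\poly(L)$, in which the width does not enter the exponent at all.

Our main result (Theorem~\ref{thm:main}) is that the exponent must be proportional to the \emph{product} $dk$, for all $d\ge2$ and $k\ge3$, unless the Exponential Time Hypothesis fails. We answer Question~1 in the negative by proving W[1]-hardness, even for numbers given in unary (Theorem~\ref{thm:plane}). The answer to Question~2 is no for $k=3$ (Theorem~\ref{thm:three}) and yes for $k=2$ (Theorem~\ref{thm:two}). Finally, we lower the dimension in the NP-hardness theorem of~\cite{FH23} from two to one (Theorem~\ref{thm:line}). For $\gamma=0$, this gives the following classification.

\begin{center}
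\begin{tabular}{lll}
\toprule
Range & Algorithm & Hardness\\
\midrule
$d=1$ & $k^{O(k)}\poly(L)$ (Theorem~\ref{thm:linefpt}) & NP-hard (Theorem~\ref{thm:line})\\
$k=1$ & $\poly(L)$ \cite{GKMR21} & \\
$k=2$ & $(d+1)^{O(d)}\poly(L)$ (Theorem~\ref{thm:two}) & NP-hard \cite{GKMR21}\\
$d\ge2$, $k\ge3$ & $n^{O(dk)}\poly(L)$ \cite{ABMM18} & $L^{\Omega(dk)}$ (Theorem~\ref{thm:main})\\
\bottomrule
\end{tabular}
\end{center}

If a positive error is allowed, then even the first row is lost. With the absolute loss, the case $d=1$ is W[1]-hard and needs an exponent linear in $k$ (Theorem~\ref{thm:l1}).

\paragraph*{Implications and Limitations.}

\subparagraph{Size of the Numbers.} The reduction for Theorem~\ref{thm:plane} runs in polynomial time and uses only polynomially bounded numerators and denominators. It therefore contains the NP-hardness result of~\cite{FH23} in the strong sense. Our other reductions use large numbers written in binary.

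\subparagraph{Architecture.} Theorem~\ref{thm:line} survives the addition of an output bias, but its proof needs the absence of a linear connection from input to output. The proofs of Theorem~\ref{thm:main} for $k\ge4$ and of Theorems~\ref{thm:plane} and~\ref{thm:l1} remain valid if an arbitrary affine function may be added to the network.

\subparagraph{Approximation.} Hardness for $\gamma=0$ carries over to multiplicative approximation of the training error. We make no claim about additive approximation or about learning under distributional assumptions.

\paragraph*{Related Work.}
For unbounded dimension, training a single ReLU is NP-hard~\cite{DWX20,GKMR21} and W[1]-hard with respect to $d$~\cite{FHN22}. These results need $\gamma>0$. If all $a_j$ equal $1$, then exact fitting is fixed-parameter tractable in $d+k$~\cite{FH23}. With two inputs and two outputs, training is $\exists\R$-complete~\cite{BHJMW23}.

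More recent work mostly concerns deeper networks. Brand et al.~\cite{BGR23} extend the algorithm of Arora et al.\ to hidden neurons of out-degree one, and Doron-Arad and Mossel~\cite{DM26} study deep training in the bit model. Lee~\cite{Lee26} shows that minimizing the size of a network with two hidden layers is NP-hard in every fixed dimension. There the target function is given succinctly by another network, whereas our input is a list of points.

In computational geometry, separating red from blue points by $k$ lines is W[1]-hard~\cite{BGL17}. Aronov et al.~\cite{AAKMT06} give approximation schemes for fitting a polyline with $k$ joints under the absolute and the squared loss. The proof of Theorem~\ref{thm:l1} shows that the exact problem is NP-hard for the absolute loss when data points may repeat.

\section{Preliminaries}

\paragraph*{Notation.}
We write $[n]:=\{1,\dots,n\}$, $\mathbf e_i$ for the $i$-th unit vector, and $\mathbf 1$ for the all-ones vector. The loss is nonnegative and vanishes exactly when its two arguments agree. Thus $\gamma=0$ asks for a network that \emph{fits} the data, meaning $\phi(\mathbf x_i)=y_i$ for all $i$. The \emph{ramp} is the function
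\[
\rho(t):=[t]_+-[t-1]_+=\min\{1,\max\{0,t\}\}.
\]
It satisfies $\rho(1-t)=1-\rho(t)$.

\paragraph*{Parameterized Complexity.}
A problem is \emph{fixed-parameter tractable} in a parameter $\kappa$ if it can be solved in $f(\kappa)\poly(L)$ time for some computable $f$. A W[1]-hard problem has no such algorithm unless $\mathrm{FPT}=\mathrm{W[1]}$. \textsc{Clique} is NP-hard, and it is W[1]-hard with respect to the size of the clique. See~\cite{Cyg15} for background.

\paragraph*{Exponential Time Hypothesis.}
We use the Exponential Time Hypothesis (ETH)~\cite{IP01} in the form provided by the Sparsification Lemma~\cite{IPZ01}. It states that, for some $\varepsilon_0\in(0,1]$, \textsc{3-SAT} cannot be solved in $2^{\varepsilon_0\nu}\poly(\nu)$ time, where $\nu$ counts variables and clauses together.

\paragraph*{Geometry of Networks on a Line.}
On a line $t\mapsto\mathbf o+t\mathbf v$, a neuron has the form $a[\omega t+\beta]_+$. If $\omega\ne0$, we call $-\beta/\omega$ its \emph{breakpoint} and $a|\omega|$ its \emph{jump}. The jump is the change of slope at the breakpoint, and it does not depend on $\mathbf o$. The neuron is \emph{convex} if $a=1$ and \emph{concave} otherwise. Reversing the orientation of a neuron changes it only by an affine function, because
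\begin{equation}\label{eq:flip}
[-u]_+=[u]_+-u .
\end{equation}

\begin{observation}\label{obs:bend}
Let $t_1<t_2<t_3$. If the value of a network at $t_2$ is strictly below (above) the chord through its values at $t_1$ and $t_3$, then some convex (concave) neuron has its breakpoint in $(t_1,t_3)$.
\end{observation}

Let $g\colon\R\to\R$ be continuous and piecewise linear with exactly $k\ge1$ breakpoints $\tau_1<\dots<\tau_k$. Choose $\epsilon>0$ less than half of every distance $\tau_{j+1}-\tau_j$, and let $\epsilon=1/3$ whenever that is possible. The \emph{samples} of $g$ are the data points $(t,g(t))$ with $t\in\{\tau_1-2\epsilon,\tau_k+2\epsilon\}\cup\{\tau_j-\epsilon,\tau_j,\tau_j+\epsilon: j\in[k]\}$.

\begin{lemma}\label{lem:pin}
A $k$-network that fits the samples of $g$ on a line equals $g$ on that line. Each $\tau_j$ is the breakpoint of exactly one neuron.
\end{lemma}
\begin{proof}
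By Observation~\ref{obs:bend}, each of the $k$ disjoint intervals $(\tau_j-\epsilon,\tau_j+\epsilon)$ contains the breakpoint of a neuron. Hence each contains exactly one, and there are no others. On each of the $k+1$ complementary intervals, the network and $g$ are affine and share two samples, so they agree. Two neighboring affine pieces meet only at the corresponding $\tau_j$, which must therefore be the breakpoint.
\end{proof}

\section{Tight Hardness for Two or More Dimensions}\label{sec:main}

This section contains the main result and the answer to Question~1.

\begin{theorem}\label{thm:main}
Assuming the ETH, there is a constant $c>0$ with the following property. For all fixed $d\ge2$ and $k\ge3$ with $dk\ge1/c$, \Train{} with $\gamma=0$ cannot be solved in $O(L^{c\,dk})$ time.
\end{theorem}

Since $n\le L$, this excludes the running time $f(d,k)\,n^{o(dk)}\poly(L)$ on every infinite set of such pairs $(d,k)$.

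\begin{theorem}\label{thm:plane}
For $d=2$ and $\gamma=0$, \Train{} is NP-hard and W[1]-hard with respect to $k$, even if all numerators and denominators are given in unary.
\end{theorem}

We reduce from the following version of $r$-\textsc{Sum}.

\problemdef{Multiple-Choice Subset Sum (MCSS)}
{Integers $M\ge1$ and $T$, and nonempty sets $A_1,\dots,A_r\subseteq\{0,\dots,M\}$.}
{Are there $\alpha_1\in A_1,\dots,\alpha_r\in A_r$ with $\alpha_1+\dots+\alpha_r=T$?}

The next lemma collects known facts and techniques~\cite{ALW14,DF95,PW10}. We include a proof to have them in the exact form needed.

\begin{lemma}\label{lem:sum}
\begin{enumerate}
\item[(a)] Given a graph with $N$ vertices and at least one edge, one can compute in polynomial time an integer $M=O(N^3)$ and sets $V,E\subseteq\{0,\dots,M\}$ such that the following holds for all $\kappa\ge2$. The graph has a clique of size $\kappa$ if and only if there are $\alpha_i\in V$ and $\alpha_{ij}\in E$ with
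\begin{equation}\label{eq:clique}
\alpha_i+\alpha_j+\alpha_{ij}=M\qquad(1\le i<j\le\kappa).
\end{equation}
\item[(b)] MCSS is NP-hard and W[1]-hard with respect to $r$.
\item[(c)] Assuming the ETH, there is $\delta\in(0,1)$ such that MCSS cannot be solved in $O(L^{\delta r})$ time for any fixed $r\ge1/\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Encode a vertex $v\in[N]$ by $\chi(v):=v+3Nv^2$. The number $\chi(u)+\chi(v)$ determines $u+v$ and $u^2+v^2$, and hence the multiset $\{u,v\}$. Take $M:=2\chi(N)$, $V:=\chi([N])$, and $E:=\{M-\chi(u)-\chi(v): uv\text{ is an edge}\}$. Then \eqref{eq:clique} can be satisfied exactly if the vertices encoded by $\alpha_1,\dots,\alpha_\kappa$ are pairwise adjacent.

(b) Multiply the equations~\eqref{eq:clique} by distinct powers of $3M+1$ and add them. No carries occur, so the sum is equivalent to the system. Absorbing the coefficient of each unknown into its set gives an MCSS instance with $r=\kappa+\binom\kappa2$.

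(c) The standard reduction~\cite[Section~34.5.5]{CLRS09} turns a \textsc{3-SAT} instance of size $\nu$ into a \textsc{Subset Sum} instance with $2\nu$ numbers of $O(\nu)$ bits. Split these numbers evenly into $r$ groups, and let $A_j$ be the set of subset sums of the $j$-th group. The construction time and the length of this instance are at most $2^{2\nu/r}\poly(\nu)$. With $\delta:=\varepsilon_0/2$ and $r\ge1/\delta$, an $O(L^{\delta r})$ algorithm would solve \textsc{3-SAT} in $2^{\varepsilon_0\nu}\poly(\nu)$ time.
\end{proof}

Our building block is the \emph{levee}, an ascending ramp followed by a parallel descending ramp, as used in~\cite{BHJMW23,FH23}. Three ideas come from Froese and Hertrich~\cite{FH23}: encoding a choice by the direction of a levee, controlling the neurons on nearby parallel lines, and excluding unwanted directions by pairs of opposite points. In their reduction, a consistency point tests whether a levee is present. In ours, a point on the sloped sides of many levees \emph{adds up} their directions, and each levee carries $d-1$ independent numbers. This requires a new selection gadget that works on the far side of the region where the levees cross.

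\paragraph*{The Frame.}
Let $d\ge2$ and $k\ge4$, and put $p:=d-1$ and $m:=\lfloor k/4\rfloor$. We write points of $\R^d$ as $(\xi,t)\in\R^p\times\R$. Fixing $\xi$ gives a \emph{vertical line}, and $\xi=0$ gives the \emph{axis}. Let $z_1,\dots,z_m$ be distinct positive multiples of $20$, and let $Z$ be their maximum. The $k-4m$ spare neurons will be spent on the function
\[
K(t):=\sum_{l=1}^{k-4m}[t-Z-20l]_+ .
\]
For \emph{slope vectors} $s_j,s_j'\in\R^p$, $j\in[m]$, define the $k$-network
\[
\Phi_{s,s'}(\xi,t):=K(t)+\sum_{j=1}^m\Bigl(\rho(t-z_j-s_j\cdot\xi)-\rho(t-z_j-10-s_j'\cdot\xi)\Bigr).
\]
The $j$-th summand is a levee if $s_j=s_j'$. The restriction $G(t):=\Phi_{s,s'}(0,t)$ to the axis does not depend on the slopes, and it has exactly $k$ breakpoints.

The network consists of \emph{blocks}: ramps at the heights $z_j$ and $z_j+10$, with two neurons each, and \emph{kinks} at the heights $Z+20l$, with one neuron each. All heights are distinct multiples of $10$. The \emph{frame} consists of the following data points.
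\begin{itemize}
\item The samples of $G$ on the axis.
\item For each $\xi\in\{\pm\mathbf e_1,\dots,\pm\mathbf e_p\}$ and each block height $h$, the six points $(\xi,t)$ with $t-h\in\{-3,-2,-1,2,3,4\}$, labeled $G(t)$.
\end{itemize}

\begin{lemma}\label{lem:frame}
The $k$-networks that fit the frame are exactly the functions $\Phi_{s,s'}$ with $s_j,s_j'\in[-1,1]^p$ for all $j\in[m]$.
\end{lemma}
\begin{proof}
On the lines $\xi=\pm\mathbf e_i$, such slopes shift each ramp by at most $1$. Shifting the ramp at height $h$ in this way does not change its values outside $(h-1,h+2)$. Hence these functions fit the frame.

Conversely, let $\phi$ fit the frame. By Lemma~\ref{lem:pin}, it equals $G$ on the axis, with one neuron for each breakpoint of $G$. This assigns each neuron to a block and fixes its jump, $1$ or $-1$, on all vertical lines.

Call $(h-2,h+3)$ the \emph{window} of the block at height $h$, and consider a line $\xi=\pm\mathbf e_i$. For a ramp, apply Observation~\ref{obs:bend} to the triples $h+\{-2,-1,2\}$ and $h+\{-1,2,3\}$. This gives a convex and a concave neuron with breakpoints in the window. For a kink, the first triple gives one neuron. The windows are disjoint, so this accounts for all $k$ neurons. Thus each window contains exactly as many breakpoints as its block has neurons.

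We show by induction on $h$ that each neuron has its breakpoints in the window of its own block. Let a neuron of the block at height $h$ have the breakpoints $\tau^-,\tau^0,\tau^+$ on the lines $\xi=-\mathbf e_i,0,\mathbf e_i$. Its zero set is a hyperplane, so $\tau^-+\tau^+=2\tau^0\le2h+2$. The lower windows are already filled by their own neurons, so $\tau^\pm>h-2$. It follows that $\tau^\pm<h+4$, which is below all higher windows.

Now fix the line $\xi=\mathbf e_i$. On each interval complementary to the windows, $\phi$ and $G$ are affine and share two data points, so they agree. Consider a kink at height $h$ whose neuron has the breakpoint $\tau$. On $[h-3,h+4]$ we have $\phi-G=[t-\tau]_+-[t-h]_+$, and evaluating at $h+3$ gives $\tau=h$. Next consider a ramp at height $h$. Let $\tau$ and $\tau'$ be the breakpoints of those neurons that break at $h$ and $h+1$ on the axis. On $[h-3,h+4]$ we have
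\[
\phi-G=\pm\bigl([t-\tau]_+-[t-\tau']_+-\rho(t-h)\bigr).
\]
Evaluating at $h+3$ gives $\tau'=\tau+1$, so $\phi-G=\pm(\rho(t-\tau)-\rho(t-h))$. The data points at $h-1$ and $h+2$ then give $|\tau-h|\le1$.

This holds for every $i\in[p]$. Therefore the zero sets of the neurons, and their jumps, are those of some $\Phi_{s,s'}$ with slopes in $[-1,1]^p$. By~\eqref{eq:flip}, the difference $\phi-\Phi_{s,s'}$ is affine. It vanishes on the frame, whose points affinely span $\R^d$, so it is zero.
\end{proof}

\paragraph*{Selection Gadget.}
Let nonempty sets $A_{j,i}\subseteq\{0,\dots,M\}$ be given for $j\in[m]$ and $i\in[p]$. Choose distinct \emph{base slopes} $\sigma_1,\dots,\sigma_m\in[-\frac12,\frac12]$ and numbers $\Delta\in(0,1]$ and $\eta>0$ such that
\begin{equation}\label{eq:eta}
|\sigma_j-\sigma_{j'}|\ge\Delta\quad\text{for }j\ne j',\qquad\text{and}\qquad \eta M\le\Delta/Z .
\end{equation}
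We want the $i$-th slope of the $j$-th levee to lie in
\[
S_{j,i}:=\{\sigma_j+\eta\alpha:\alpha\in A_{j,i}\}\subseteq[-1,1].
\]
For each pair $(j,i)$, we add two kinds of data points to the frame.
\begin{itemize}
\item \emph{Range points.} For both $h\in\{z_j,z_j+10\}$, add $(\mathbf e_i,\,h+\min S_{j,i})$ with label $G(h-1)$ and $(\mathbf e_i,\,h+1+\max S_{j,i})$ with label $G(h+2)$.
\item \emph{Gap points.} For any two consecutive elements $u<v$ of $S_{j,i}$, put $X:=11/(v-u)$ and add
\[
\mathbf q^+:=(X\mathbf e_i,\;z_j+vX)\qquad\text{and}\qquad \mathbf q^-:=(-X\mathbf e_i,\;z_j-uX).
\]
A gap point with last coordinate $t$ has the label $K(t)$.
\end{itemize}

\begin{lemma}\label{lem:select}
The $k$-networks that fit the frame and all range and gap points are exactly the functions $\Phi_{s,s}$ with $s_{j,i}\in S_{j,i}$ for all $j\in[m]$ and $i\in[p]$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:frame}, we only need to consider $\Phi_{s,s'}$ with slopes in $[-1,1]^p$. Suppose that the ramp at height $h$ has $i$-th slope $\theta$. For $t\in[h-1,h+2]$, we then have $\Phi_{s,s'}(\mathbf e_i,t)=G(h-1)\pm\rho(t-h-\theta)$, and $G(h+2)=G(h-1)\pm1$ with the same sign. So the range points are fitted if and only if
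\begin{equation}\label{eq:range}
s_{j,i},\,s'_{j,i}\in[\min S_{j,i},\max S_{j,i}]\qquad\text{for all }j,i .
\end{equation}
Assume~\eqref{eq:range}, and consider the gap points for $u<v$ in $S_{j,i}$.

We first show that the summands with $j'\ne j$ vanish there. A ramp of such a summand, with height $h$ and $i$-th slope $\theta$, has the argument
\[
z_j-h+(v-\theta)X\ \text{ at }\mathbf q^+,\qquad z_j-h-(u-\theta)X\ \text{ at }\mathbf q^- .
\]
By~\eqref{eq:eta} and~\eqref{eq:range}, both $v-\theta$ and $u-\theta$ have the sign of $\sigma_j-\sigma_{j'}$ and absolute value at least $\Delta-\eta M\ge\Delta/2$. Moreover, $X\ge11/(\eta M)\ge11Z/\Delta$ and $|z_j-h|\le Z$. At each gap point, the two ramps of summand $j'$ therefore have arguments that are both at least $4Z$ or both at most $-4Z$. They cancel.

It remains to evaluate summand $j$. Define
\[
\psi(\theta,\theta'):=\rho\bigl((v-\theta)X\bigr)+\rho\bigl((\theta'-u)X\bigr)-1 .
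\]
Using $vX=uX+11$ and $\rho(1-t)=1-\rho(t)$, we find that summand $j$ equals $\psi(s_{j,i},s'_{j,i})$ at $\mathbf q^+$ and $\psi(s'_{j,i},s_{j,i})$ at $\mathbf q^-$. The two points are fitted if and only if both values are zero.

If $\theta=\theta'\notin(u,v)$, then one argument of $\rho$ in $\psi$ is at most $0$ and the other is at least $11$, so $\psi(\theta,\theta')=0$. Hence all functions named in the lemma fit the data. If $\theta\le\theta'$ and $[\theta,\theta']$ meets $(u,v)$, then both arguments are positive and their sum is at least $11$, so $\psi(\theta,\theta')>0$. Hence, for a fitting network, the closed interval between $s_{j,i}$ and $s'_{j,i}$ avoids every gap of $S_{j,i}$. By~\eqref{eq:range}, it is then contained in the finite set $S_{j,i}$, and so it is a single point of this set.
\end{proof}

\paragraph*{Global Construction.}
The networks that remain correspond to the choices $\alpha_{j,i}\in A_{j,i}$, through $s_{j,i}=\sigma_j+\eta\alpha_{j,i}$. For Theorem~\ref{thm:main}, we aim all levees at one additional data point.

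\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $k\ge4$. Take an MCSS instance with $r:=mp$ sets, indexed as $A_{j,i}$. Apply Lemma~\ref{lem:select} with
\[
z_j:=20j,\qquad \sigma_j:=-\frac j{2m},\qquad \Delta:=\frac1{2m},\qquad \eta:=\frac1{40m^2M}.
\]
These values satisfy~\eqref{eq:eta}. Add the point $(\xi,t):=(\frac{40m}p\mathbf 1,\,1)$ with label $m-T/(rM)$. At this point, the ascending ramp of levee $j$ has the argument
\[
1-20j-\frac{40m}{p}\sum_{i=1}^p(\sigma_j+\eta\alpha_{j,i})=1-\frac1{rM}\sum_{i=1}^p\alpha_{j,i}\in[0,1].
\]
All descending ramps and $K$ vanish there. The value of the network is thus $m-\sum_{j,i}\alpha_{j,i}/(rM)$. So the data can be fitted if and only if the MCSS instance has a solution. Note that $r=\lfloor k/4\rfloor(d-1)\ge dk/14$.

For $k=3$ and $d\ge4$, Theorem~\ref{thm:three} below gives a reduction from MCSS with $r=d-3\ge dk/14$ sets.

Both reductions run in time polynomial in $L+d+k$. Hence there is an absolute constant $q\ge1$ such that, for fixed $d$ and $k$, their running time and output length are $O(L^q)$. Take $\delta$ from Lemma~\ref{lem:sum}(c) and put $c:=\delta/(14q)$. Let $dk\ge1/c$. Then $d\ge4$ if $k=3$, and $\delta r\ge qc\,dk\ge q\ge1$. An $O(L^{c\,dk})$ training algorithm would solve MCSS with $r$ sets in $O(L^q+L^{qc\,dk})\subseteq O(L^{\delta r})$ time, contrary to Lemma~\ref{lem:sum}(c).
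\end{proof}

To keep the numbers small, we now check the equations~\eqref{eq:clique} separately, each at a point where exactly three levees meet.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Take a \textsc{Clique} instance with $2\le\kappa\le N$ and apply Lemma~\ref{lem:sum}(a). We use one levee for each of the $m:=\kappa+\binom\kappa2$ unknowns $\alpha_J$ in~\eqref{eq:clique}, with the set $V$ or $E$ as appropriate. Let $p:=1$ and $k:=4m$, so that $K=0$.

We first choose points $P_J=(x_J,y_J)$ with positive integer coordinates. For $i\in[\kappa]$, let $P_i:=(i,i^2)$. The line $\ell_{ij}$ through $P_i$ and $P_j$ is given by $y=(i+j)x-ij$, and it contains no third point of the parabola. Choose the points $P_{ij}\in\ell_{ij}$ one after another, with integer $x>\kappa$. Each must lie on none of the other lines and share no first or second coordinate with an earlier point. This forbids at most $3m$ values of $x$, so we can achieve $x_J\le B:=\kappa+3m+1$. In the end, $\ell_{ij}$ contains exactly the points $P_i$, $P_j$ and $P_{ij}$.

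Apply Lemma~\ref{lem:select} with
\[
z_J:=20y_J,\qquad \sigma_J:=\frac{x_J}{2B},\qquad \Delta:=\frac1{2B},\qquad \eta:=\frac1{80B\kappa ZM}.
\]
Again~\eqref{eq:eta} holds. For $i<j$, put $\mu_{ij}:=40B(i+j)\eta$, so that $\mu_{ij}M\le1$. Add the point $(\xi,t):=(-40B(i+j),\,-20ij)$ with label $\mu_{ij}M$. There, the ascending ramp of levee $J$ has the argument
\[
20\bigl((i+j)x_J-ij-y_J\bigr)+\mu_{ij}\alpha_J .
\]
If $P_J\notin\ell_{ij}$, this is at least $20$ or at most $-19$, and the levee vanishes. Otherwise the levee has the value $\mu_{ij}\alpha_J$. So the point is fitted if and only if $\alpha_i+\alpha_j+\alpha_{ij}=M$.

Hence the data can be fitted if and only if the clique exists. The width depends only on $\kappa$, the reduction takes polynomial time, and all numerators and denominators are polynomially bounded in $N$.
\end{proof}

\section{W[1]-Hardness for Three ReLUs}

A levee needs four neurons. Three are enough for selection if we spend three dimensions on addressing the neurons individually.

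\begin{theorem}\label{thm:three}
MCSS with $r$ sets reduces in polynomial time to \Train{} with $d=r+3$, $k=3$ and $\gamma=0$. In particular, the case $k=3$, $\gamma=0$ is W[1]-hard with respect to $d$.
\end{theorem}

The selection rests on the fact that
\begin{equation}\label{eq:sign}
[a]_++[b]_+-[a+b]_+=0\iff ab\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Write points as $(\mathbf x,\xi)\in\R^3\times\R^r$. For $\alpha\in A_1\times\dots\times A_r$, the intended network is
\[
\phi_\alpha(\mathbf x,\xi):=[x_1+\alpha\cdot\xi]_++[x_2+\alpha\cdot\xi]_+-[x_3+2\alpha\cdot\xi]_+ .
\]
Let $g(\mathbf x):=[x_1]_++[x_2]_+-[x_3]_+$. In the subspace $\xi=0$, consider the three lines $\mathbf o+t(1,2,1)$ with $\mathbf o\in\{(0,2,2),(0,2,3),(0,4,3)\}$. They are parallel and not coplanar. On each of them, $g$ has three distinct breakpoints, with jumps $1$, $2$ and $-1$. We include the samples of $g$ on all three lines.

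For each $i\in[r]$, we add the following points, all with label $0$.
\begin{enumerate}
\item[(i)] The points $(\mathbf x,\mathbf e_i)$ with $\mathbf x=-(\max A_i)(1,1,2)-\mathbf u$ and the points $(\mathbf x,-\mathbf e_i)$ with $\mathbf x=(\min A_i)(1,1,2)-\mathbf u$, for $\mathbf u\in\{(0,0,0),(1,0,0),(0,1,0)\}$.
\item[(ii)] The point $(\mathbf 0,\mathbf e_i)$.
\item[(iii)] For consecutive elements $u<v$ of $A_i$, the points $((-u,-v,-u-v),\mathbf e_i)$ and $((-v,-u,-u-v),\mathbf e_i)$.
\end{enumerate}
The last data point is $((0,-rM,-2rM),\mathbf 1)$, with label $T$.

Every $\phi_\alpha$ fits the samples. It fits (i) because all three neurons vanish there, and it fits (ii) and (iii) by~\eqref{eq:sign}. Its value at the last point is $\sum_i\alpha_i$. It remains to show that every fitting $3$-network $\phi$ is some $\phi_\alpha$.

By Lemma~\ref{lem:pin}, the neurons have the jumps $1,2,-1$ on each of the three lines. Jumps do not depend on the line, so we can number the neurons in this order. Then $(a_1,a_2,a_3)=(1,1,-1)$. On $\xi=0$, the affine function inside neuron $j$ vanishes at three non-collinear points of the plane $x_j=0$. In view of its jump, it equals $\pm x_j$. Let $F$ be the set of indices with the negative sign. By~\eqref{eq:flip}, we have $\phi-g=-\sum_{j\in F}a_jx_j$ on $\xi=0$. This function vanishes on three lines that affinely span $\R^3$, so $F=\emptyset$. Thus, for some $\mathbf w_1,\mathbf w_2,\mathbf w_3\in\R^r$,
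\[
\phi(\mathbf x,\xi)=[x_1+\mathbf w_1\cdot\xi]_++[x_2+\mathbf w_2\cdot\xi]_+-[x_3+\mathbf w_3\cdot\xi]_+ .
\]

Fix $i$, and let $P,Q,R$ be the $i$-th entries of $\mathbf w_1,\mathbf w_2,\mathbf w_3$. Subtracting the values at two points in~(i) that differ only in $x_1$ gives $\rho(P-\max A_i)=0$ and $\rho(\min A_i-P)=0$. So $P\in[\min A_i,\max A_i]$, and the same holds for $Q$. The point with $\xi=-\mathbf e_i$ and $\mathbf u=\mathbf 0$ now gives $R\ge2\min A_i$. Hence $P,Q,R\ge0$, and (ii) gives $R=P+Q$. By~\eqref{eq:sign}, the points in~(iii) give
\[
(P-u)(Q-v)\ge0\qquad\text{and}\qquad(P-v)(Q-u)\ge0 .
\]
If the closed interval between $P$ and $Q$ met $(u,v)$, one of these products would be negative. Therefore $P=Q\in A_i$ and $R=2P$, as required. The W[1]-hardness follows from Lemma~\ref{lem:sum}(b).
\end{proof}

\section{Hardness Results for One Dimension}

On the real line, enough data fix all breakpoints and jumps, and only the orientations of the neurons remain free. It is known that the minimum width needed for a given function depends on whether suitable orientations exist~\cite{DK22}. We show that deciding this is hard.

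\begin{theorem}\label{thm:line}
\Train{} is NP-hard for $d=1$ and $\gamma=0$, even if the data lie on the graph of a convex function.
\end{theorem}
\begin{proof}
We reduce from \textsc{Exact Cover by 3-Sets}, which is NP-hard~\cite{GJ79}. Given distinct three-element sets $C_1,\dots,C_k\subseteq[3q]$, it asks whether some of them partition $[3q]$. Put
\[
c_j:=\sum_{i\in C_j}(k+1)^i\qquad\text{and}\qquad T:=\sum_{i=1}^{3q}(k+1)^i .
\]
A set $F\subseteq[k]$ indexes an exact cover if and only if $\sum_{j\in F}c_j=T$, and in that case $|F|=q$. The data are the samples of the convex function
\[
g(x):=\sum_{j=1}^k[c_jx-1]_+-(Tx-q),
\]
which has the $k$ distinct breakpoints $1/c_j$.

By Lemma~\ref{lem:pin}, a $k$-network fits the data if and only if it equals $g$, and then its $j$-th neuron is $[c_jx-1]_+$ or $[1-c_jx]_+$. Let $F$ be the set of neurons of the second kind. By~\eqref{eq:flip}, such a network equals $g$ if and only if $\sum_{j\in F}(c_jx-1)=Tx-q$ for all $x$. This holds if and only if $F$ indexes an exact cover.
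\end{proof}

With a positive target error, the positions of the breakpoints become a second source of hardness.

\begin{theorem}\label{thm:l1}
For $d=1$ and $\mathcal L(\hat y,y)=|\hat y-y|$, \Train{} is NP-hard and W[1]-hard with respect to $k$. Assuming the ETH, there is $c>0$ such that it cannot be solved in $O(L^{ck})$ time for any fixed $k\ge1/c$.
\end{theorem}

The idea is to force a zigzag through fixed points. The position of each turn then multiplies the slope by a factor from a prescribed set.

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
We reduce from MCSS with $k:=r+1$. All claims then follow from Lemma~\ref{lem:sum}, with the same calculation as for Theorem~\ref{thm:main}.

Let $\epsilon:=1/(10r^2M^2)$. For a choice of $\alpha_j\in A_j$, put $\pi_j:=\prod_{i<j}(1+\epsilon\alpha_i)$ and $w:=\epsilon\sum_j\alpha_j\le1/10$. Then $1+w\le\pi_{r+1}\le e^w\le1+w+w^2$ and $w^2\le\epsilon/10$. It follows that $1\le\pi_j<2$ for all $j$, and that
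\begin{equation}\label{eq:prod}
\pi_{r+1}\in\Pi:=[1+\epsilon T,\;1+\epsilon T+\epsilon/2]\iff\sum_j\alpha_j=T .
\end{equation}
For $\alpha\in A_j$, define $\tau_j(\alpha)\in[2j+1,2j+2)$ by
\[
\frac{\tau_j(\alpha)-2j}{2j+2-\tau_j(\alpha)}=1+\epsilon\alpha .
\]
Suppose that a function takes the value $2$ at $2j$ and at $2j+2$, and that $\tau_j(\alpha)$ is its only breakpoint in between. Then its slope is multiplied by $-(1+\epsilon\alpha)$ at this breakpoint.

The data consist of light and heavy points. For each $j\in[r]$ and any two consecutive elements $u<v$ of $\tau_j(A_j)\cup\{2j,2j+2\}$, we add a group of four \emph{light} points. If $j$ is odd, these are $(u,4)$, $(v,4)$ and two copies of $(\frac{u+v}2,0)$. If $j$ is even, we exchange the labels $0$ and $4$. The loss of a function $\phi$ on this group is at least
\begin{equation}\label{eq:light}
8+(-1)^{j-1}\bigl(2\phi(\tfrac{u+v}2)-\phi(u)-\phi(v)\bigr),
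\end{equation}
with equality if $0\le\phi\le4$ on $[u,v]$. Let $Q$ be the number of groups, and put $H:=40Q$.

Next, we prescribe an interval $I_x$ for each integer $x$ from $-1$ to $2r+3$:
\begin{center}
\begin{tabular}{c|ccccc}
$x$ & $-1,\,0$ & $1$ & $2,4,\dots,2r+2$ & $2j+1$, $j\in[r]$ & $2r+3$\\\hline
$I_x$ & $\{0\}$ & $\{1\}$ & $\{2\}$ & $2+(-1)^{j-1}[1,2]$ & $2+(-1)^r\Pi$
\end{tabular}
\end{center}
At $x$ we place $2H$ \emph{heavy} points, $H$ of them labeled with each endpoint of $I_x$. Their total loss is $H|I_x|+2H\dist(\phi(x),I_x)$, where $|I_x|$ is the length of the interval. Finally, let $\gamma:=8Q+H\sum_x|I_x|$.

Suppose that $\sum_j\alpha_j=T$. Let $\phi$ be zero on $(-\infty,0]$, continue with slope $1$, and multiply the slope by $-(1+\epsilon\alpha_j)$ at each $\tau_j(\alpha_j)$. This is a $k$-network. It passes through $(2j,2)$ with slope $(-1)^{j-1}\pi_j$ for all $j\in[r+1]$. By~\eqref{eq:prod}, it meets every $I_x$. We also have $|\phi(\tau_j(\alpha_j))-2|\le\pi_{j+1}<2$, so $0\le\phi\le4$ on $[2,2r+2]$. Since $\phi$ is affine on every $[u,v]$, each group costs exactly $8$. The total loss is $\gamma$.

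Conversely, let a $k$-network $\phi$ have loss at most $\gamma$. Then $\dist(\phi(x),I_x)\le8Q/(2H)=1/10$ for all $x$. Observation~\ref{obs:bend} yields a breakpoint in $(-1,1)$ and one in each $(2j,2j+2)$, $j\in[r]$. The latter is concave for odd $j$ and convex for even $j$. This uses all $k$ neurons. So $\phi$ is concave or convex, respectively, on $[2j,2j+2]$. By~\eqref{eq:light}, each group costs at least $8$, and strictly more if the breakpoint lies in $(u,v)$.

The bound $\gamma$ therefore forces $\phi(x)\in I_x$ for all $x$, and it forces the breakpoint in $(2j,2j+2)$ to be $\tau_j(\alpha_j)$ for some $\alpha_j\in A_j$. The slope on $[1,2]$ is $1$, so $\phi(2r+3)=2+(-1)^r\pi_{r+1}$. Now~\eqref{eq:prod} gives $\sum_j\alpha_j=T$.
\end{proof}

\section{Algorithms for Exact Fitting in the Remaining Cases}

We finish by showing that neither $k\ge3$ nor $d\ge2$ can be dropped from Theorem~\ref{thm:main}.

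\begin{theorem}\label{thm:two}
For $k=2$ and $\gamma=0$, \Train{} can be solved in $(d+1)^{O(d)}\poly(L)$ time.
\end{theorem}

As in the algorithm for the convex case in~\cite{FH23}, each branching step lowers the dimension of the search space. To handle neurons of opposite signs, we branch on a small infeasible subsystem, a device familiar from optimization with few violated constraints~\cite{Mat95}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We try all signs. After exchanging the neurons or negating all labels, we may assume that $a_1=1$. The unknown is $\theta=(\mathbf w_1,b_1,\mathbf w_2,b_2)\in\R^D$ with $D=2d+2$. For a data point $(\mathbf x,y)$, the values $u=\mathbf w_1\cdot\mathbf x+b_1$ and $v=\mathbf w_2\cdot\mathbf x+b_2$ are linear in $\theta$. The point is fitted exactly under the following condition.
\begin{center}
\begin{tabular}{c|ccc}
 & $y>0$ & $y=0$ & $y<0$\\\hline
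$a_2=1$ & $\max\{u,v,u+v\}=y$ & $u,v\le0$ & never\\
$a_2=-1$ & $\min\{u,u-v\}=y$ & $u,v\le0$ or $u=v$ & $\min\{v,v-u\}=-y$
\end{tabular}
\end{center}
Each condition on a maximum or minimum consists of at most three linear inequalities, at least one of which must be tight. Let $P$ be the polyhedron defined by the inequalities from all such conditions. Then $\theta$ is a solution if and only if $\theta\in P$ and, for each $i\in[n]$, it lies in $C_i$ or on a hyperplane from $\mathcal H_i$. Here $\mathcal H_i$ is a set of at most three hyperplanes, and $C_i$ is $\{u,v\le0\}$ if $y_i=0$ and empty otherwise.

The following recursion decides whether an affine subspace $A$ contains a solution. We start it with $A=\R^D$. Let $I$ be the set of indices $i$ such that no hyperplane in $\mathcal H_i$ contains $A$. If $A\cap P\cap\bigcap_{i\in I}C_i$ is nonempty, then any point in it is a solution. Otherwise, delete indices one at a time to find an inclusion-minimal $I'\subseteq I$ with $A\cap P\cap\bigcap_{i\in I'}C_i=\emptyset$. Helly's theorem gives $|I'|\le D+1$. Every solution in $A$ lies outside $C_i$ for some $i\in I'$, and hence on a hyperplane $H\in\mathcal H_i$. We recurse on $A\cap H$ for these at most $3(D+1)$ hyperplanes, and we answer no if no branch succeeds.

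Each $A\cap H$ is empty or has smaller dimension than $A$, so the depth is at most $D+1$. Each call solves polynomially many linear programs built from the input constraints. This gives the stated running time.
\end{proof}

\begin{theorem}\label{thm:linefpt}
For $d=1$ and $\gamma=0$, \Train{} can be solved in $k^{O(k)}\poly(L)$ time.
\end{theorem}
\begin{proof}
Reject if two equal inputs have different labels. Otherwise remove duplicates and sort the inputs as $x_1<\dots<x_n$. Call the $i$-th point a \emph{corner} if it is not collinear with its two neighbors. A fitting network has a breakpoint in $(x_{i-1},x_{i+1})$ for each corner, and no number lies in more than two of these intervals. So we may reject if there are more than $2k$ corners.

The corners cut the data into at most $2k+1$ runs of collinear points. In every run with more than $2k+4$ points, keep only the first $k+2$ and the last $k+2$. This leaves $O(k^2)$ points, to which we apply the algorithm of~\cite{ABMM18}.

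To see that this is correct, let a $k$-network $\phi$ fit the remaining points. Consider a shortened run that lies on the graph of an affine function $\lambda$. One of the $k+1$ open gaps between its first $k+2$ points contains no breakpoint, so $\phi=\lambda$ on that gap. The same holds for a gap between its last $k+2$ points. Replace $\phi$ by $\lambda$ between these two gaps, and do so for every shortened run. The result $\psi$ is continuous and piecewise linear, fits all the data, and has no new breakpoints.

If $\psi=\phi$, we are done. Otherwise, $\phi$ left some $\lambda$ and later rejoined it, so at least two breakpoints have been removed. Then $\psi$ is the sum of at most $k-2$ neurons and an affine function $u$. Since $u=[u]_+-[-u]_+$, it is a $k$-network.
\end{proof}

\section{Conclusion}

For exact fitting with two-layer ReLU networks, the optimal exponent of the running time is bounded by a constant if $d=1$ or $k\le2$. In all other cases it is $\Theta(dk)$, assuming the ETH. NP-hardness holds in every fixed dimension, including one. Our methods leave the following questions open.
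\begin{itemize}
\item Does the lower bound $n^{\Omega(dk)}$ hold when all numbers are given in unary?
\item Does Theorem~\ref{thm:l1} hold for the squared loss?
\item Is training linear threshold networks W[1]-hard with respect to $k$ for $d=2$? This is also asked in~\cite{FH23}. Our reductions add numbers on the sloped part of a ramp, which a threshold neuron does not have.
\end{itemize}

\end{document}
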